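\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dl}{\langle\langle}
\newcommand{\dr}{\rangle\rangle}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tp}{\tilde\partial}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title[Positive recursions for $r$-spin numbers]{The differential Fay identity and\\ positive recursions for Witten's $r$-spin numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

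\begin{abstract}
We put the recursion of Liu, Vakil and Xu for Witten's $r$-spin numbers in closed form, for all $r$ and all genera (Theorem~\ref{closed}). The closed form is quadratic and has positive coefficients. There is also a positive recursion for arbitrary descendants (Theorem~\ref{desc}). We compute every coefficient of their differential polynomial $W_r(z)$, and show that each monomial allowed by weight and parity occurs with a strictly positive coefficient (Theorems~\ref{strict} and~\ref{trees}). In \S\ref{secGD} we carry positivity through the whole Gel'fand--Dikii hierarchy: after inserting enough puncture operators, every two-point function is a differential polynomial with nonnegative coefficients (Theorem~\ref{whole}). The main tool is a symmetric form of the differential Fay identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Wi}, Witten attached intersection numbers to the moduli spaces of $r$-spin curves and predicted that they are governed by the Gel'fand--Dikii hierarchy. We first fix the notation.

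Let $r\geq2$ and $0\leq m_i\leq r-1$. Write $c_g^{1/r}(m_1,\dots,m_s)$ for Witten's class on $\overline{\mathcal M}_{g,s}$, normalized as in \cite{PPZ}; see also \cite{JKV}. The $r$-spin numbers are
$$
\langle\tau_{n_1,m_1}\cdots\tau_{n_s,m_s}\rangle_g=\int_{\overline{\mathcal M}_{g,s}}c_g^{1/r}(m_1,\dots,m_s)\,\psi_1^{n_1}\cdots\psi_s^{n_s}.
$$
They vanish if some $m_i=r-1$. They also vanish unless
\begin{equation}\label{dim}
\sum_{i=1}^s(rn_i+m_i+1)=(r+1)(2g-2+s).
\end{equation}
Let $F$ be their exponential generating series in the variables $t_{n,m}$. Double brackets denote partial derivatives of $F$, and a subscript $g$ selects the genus $g$ part. Put
$$
x=t_{0,0},\qquad z_m^{(j)}=\dl\tau_{0,0}^{j+1}\tau_{0,m}\dr,\qquad z_m=z_m^{(0)}\qquad(0\leq m\leq r-2).
$$

Witten's conjecture, now a theorem of Faber, Shadrin and Zvonkine \cite{FSZ} (see also \cite[Theorem 5.6]{CCGG}), says that $e^F$ is a tau function of the hierarchy
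\begin{equation}\label{GD}
\ii\frac{\partial Q}{\partial t_{n,m}}=\frac{c_{n,m}}{\sqrt r}\big[Q_+^{n+\frac{m+1}r},Q\big],\qquad
c_{n,m}=\frac{(-1)^nr^{n+1}}{\prod_{j=0}^n(jr+m+1)}.
\end{equation}
Here $\ii=\sqrt{-1}$, $Q=D^r+\sum_{j=0}^{r-2}\gamma_jD^j$ and $D=\frac{\ii}{\sqrt r}\frac{\partial}{\partial x}$.

Liu, Vakil and Xu \cite[Theorems 3.5 and 4.1]{LVX} deduced from this the recursion
\begin{equation}\label{LVX}
\dl\tau_{1,0}\tau_{0,0}\dr=\frac12\sum_{j=0}^{r-2}z_jz_{r-2-j}+W_r(z).
\end{equation}
Every monomial of the differential polynomial $W_r(z)$ contains derivatives, so it contributes only terms of lower genus. Thus \eqref{LVX} reduces all $r$-spin numbers to genus zero. However, $W_r(z)$ is defined by an elimination which has to be repeated for each $r$. They carried it out for $r\leq6$, and found the linear terms for all $r$ \cite[Proposition 3.10]{LVX}.

The $r$-spin numbers can also be computed from $W$-constraints \cite{Zh}, topological recursion \cite{BCEG,CCGG} and matrix resolvents \cite{BDY}. For their structure see \cite{DYZ,LWX}. In genus zero, Pandharipande, Pixton and Zvonkine \cite{PPZ} gave a manifestly nonnegative formula for the primary numbers. Dubrovin and Natanzon \cite{DN} wrote the KP hierarchy in the analogues of the coordinates $z_m$. That form was studied further by Natanzon and Zabrodin \cite{NZ}, and interpreted geometrically by Buryak, Rossi and Zvonkine \cite{BRZ}. To our knowledge, none of these works gives a closed form of \eqref{LVX} or the signs of its coefficients.

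Here is the plan. In \S\ref{secreview} we collect the identities that we need. In \S\ref{secclosed} we prove the closed form of \eqref{LVX} and extend \eqref{LVX} from $\tau_{1,0}$ to all descendants. In \S\ref{secW} we compute $W_r(z)$ and prove that its coefficients are positive. In \S\ref{secGD} we show that $\dl\tau_{0,0}^N\tau_{n,m}\tau_{n',m'}\dr$ is a polynomial in the $z_i^{(j)}$ with nonnegative coefficients once $N$ is large, and that $N=1$ suffices for primary insertions. We expect that $N=0$ always suffices, but do not prove it (Conjecture~\ref{conj}).

\section{Review: $r$-spin numbers and the KP hierarchy}\label{secreview}

Write $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$. For $a=nr+m+1$ with $0\leq m\leq r-1$, set
$$
\tp_a=\frac1{\sqrt r}\Big(\frac{m+1}r\Big)_n\frac{\partial}{\partial t_{n,m}},\qquad \partial_a=(-1)^n\tp_a,\qquad\partial=\partial_1.
$$
Let $\Omega_{ab}=\partial_a\partial_bF$, $u_a=\Omega_{1a}$ and $u_a^{(j)}=\partial^ju_a$. Define $\tO_{ab}$ and $\tu_a$ in the same way from the $\tp_a$. Then
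\begin{equation}\label{dict}
u_{m+1}^{(j)}=r^{-1-j/2}z_m^{(j)},\qquad\tu_{r+1}=-u_{r+1}=r^{-2}\dl\tau_{1,0}\tau_{0,0}\dr.
\end{equation}
We will work with the generating series
$$
X=\sum_{a\geq1}\lambda^{-a}\partial_a,\qquad Y=\sum_{a\geq1}\mu^{-a}\partial_a,\qquad u(\lambda)=\sum_{a\geq1}u_a\lambda^{-a}.
$$
The following facts are standard.

\begin{enumerate}
\item[i)] {\em (reduction)} If $r$ divides $a$, then $\partial_aF=0$.

\item[ii)] {\em (bilinear identity)} By \eqref{GD}, $e^F$ is a KP tau function in the times $T_a$ with $\partial/\partial T_a=\ii a\,\partial_a$. The bilinear identity \cite{Di}, at two points obtained by shifting $T_1$ by $\pm y/2$, reads
\begin{equation}\label{bil}
\res_\lambda\,e^{y\lambda}\exp\big(e^{\ii y\partial/2}(e^{-\ii X}-1)F+e^{-\ii y\partial/2}(e^{\ii X}-1)F\big)=0.
\end{equation}
Here $\res_\lambda$ takes the coefficient of $\lambda^{-1}$ at each power of $y$.

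\item[iii)] {\em (differential Fay identity, see \cite[\S\S2.1, 3.1]{NZ})}
\begin{equation}\label{fay}
(e^{-\ii X}-1)(e^{-\ii Y}-1)F=\log\Big(1+\frac{\ii\,(e^{-\ii X}-e^{-\ii Y})\,\partial F}{\lambda-\mu}\Big).
\end{equation}

\item[iv)] {\em (string equation)} The derivation $\frac{\partial}{\partial t_{0,0}}-\sum t_{n+1,m}\frac{\partial}{\partial t_{n,m}}$ sends $z_{r-2}$ to $1$ and all other $z_m^{(j)}$ to $0$. It sends $\dl\tau_{n,m}\tau_{n',m'}\dr$ to
$$
\dl\tau_{n-1,m}\tau_{n',m'}\dr+\dl\tau_{n,m}\tau_{n'-1,m'}\dr+\delta_{n+n',0}\,\delta_{m+m',r-2},
$$
where $\tau_{-1,m}=0$.

\item[v)] {\em (independence)} The $z_m^{(j)}$ are algebraically independent. Indeed, by the string equation and \eqref{dim}, the linear part of $z_m^{(j)}$ is $t_{j,r-2-m}$ plus multiples of variables $t_{n,m'}$ with a larger value of $nr+m'$.
\end{enumerate}

By v), $\cA=\mathbb Q[u_c^{(j)}:1\leq c\leq r-1,\ j\geq0]$ is a polynomial ring, and $W_r(z)$ is determined by \eqref{LVX}. We give $u_c$ the weight $c+1$ and $\partial_a$ the weight $a$. Thus $z_m^{(j)}$ has weight $m+j+2$. For polynomials, power series or differential operators, $f\geq f'$ means that all coefficients of $f-f'$ are nonnegative.

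\section{Closed recursions for Witten's $r$-spin numbers}\label{secclosed}

Let $\beta_h=|B_{2h}|/(2h)!$, where the $B_{2h}$ are the Bernoulli numbers. Put
$$
S(\theta)=\frac{\sin(\theta/2)}{\theta/2},\qquad
\beta(\theta)=\frac1\theta-\frac12\cot\frac\theta2=\sum_{h\geq1}\beta_h\theta^{2h-1}.
$$
Note that
\begin{equation}\label{cos}
\cos(\theta/2)=S(\theta)\big(1-\theta\beta(\theta)\big).
\end{equation}

\begin{lemma}\label{sines}
The power series
$$
\Pi(\theta_1,\dots,\theta_p)=\frac{S(\theta_1)\cdots S(\theta_p)}{S(\theta_1+\dots+\theta_p)}\qquad\text{and}\qquad\frac{S(\theta_1-\theta_2)}{S(\theta_1)S(\theta_2)}
$$
have nonnegative coefficients, constant term $1$, and only terms of even degree.
\end{lemma}

\begin{proof}
Since $(\log S)'=-\beta$, we have
$$
\log\Pi=\sum_{h\geq1}\frac{\beta_h}{2h}\Big(\big(\textstyle\sum\theta_i\big)^{2h}-\sum\theta_i^{2h}\Big)\geq0.
$$
By the subtraction formula for the sine, the second series is
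$$
\frac{\theta_1\theta_2}{2(\theta_1-\theta_2)}\Big(\cot\frac{\theta_2}2-\cot\frac{\theta_1}2\Big)=1+\theta_1\theta_2\,\frac{\beta(\theta_1)-\beta(\theta_2)}{\theta_1-\theta_2}.
$$
All the assertions follow from these two formulas.
\end{proof}

The series $\Pi$ enters through the Leibniz rule. If $X_i$ denotes the derivation $X$ acting on the $i$-th factor, then
\begin{equation}\label{leib}
S(X)^{-1}\prod_{i=1}^p\big(S(X)f_i\big)=\Pi(X_1,\dots,X_p)\,f_1\cdots f_p.
\end{equation}
The same holds with $Y$ or $y\partial$ in place of $X$. Set
$$
\bar u=-\frac{u(\lambda)-u(\mu)}{\lambda-\mu}=\sum_{a,b\geq1}u_{a+b-1}\lambda^{-a}\mu^{-b},\qquad P_a=\Omega_{2a}-u_{a+1},\qquad P=\sum_{a\geq1}P_a\lambda^{-a}.
$$

\begin{lemma}\label{symfay}
With $u=u(\lambda)$, we have
\begin{gather}
S(X)S(Y)\,XYF=-\log\big(1-S(X-Y)\bar u\big),\label{sfay}\\
P=\tfrac12\,S(X)^{-1}\big(S(X)u\big)^2+\beta(X)\,\partial u.\label{P}
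\end{gather}
\end{lemma}

\begin{proof}
Apply the ring automorphism $e^{\ii(X+Y)/2}$ to \eqref{fay}. We get
$$
\exp\Big(-4\sin\frac X2\sin\frac Y2\,F\Big)=1+\frac{2\sin\frac{X-Y}2\,\partial F}{\lambda-\mu},
$$
which is \eqref{sfay}. Let $f=2\sin\frac X2\,F=S(X)XF$, and expand both sides at $\mu=\infty$. The coefficient of $\mu^{-2}$ gives
$$
-\partial_2f+\tfrac12(\partial f)^2=-\lambda\,\partial f+\cos\tfrac X2\,u_1.
$$
Here $\partial f=S(X)u$. Applying $S(X)^{-1}$, and using \eqref{cos} and $Xu_1=\partial u$, we obtain
$$
\sum_a\Omega_{2a}\lambda^{-a}=\lambda u-u_1+\tfrac12S(X)^{-1}(S(X)u)^2+\beta(X)\partial u.
$$
This is \eqref{P}.
\end{proof}

Let $\nabla=\sum_{m=0}^{r-2}\lambda^{-m-1}\tau_{0,m}$. Inside a bracket it is expanded multilinearly. Outside a bracket it denotes the derivation $\sum_m\lambda^{-m-1}\partial/\partial t_{0,m}$. Define numbers $\pi_{ij}\geq0$ by
$$
\sum_{i,j}\pi_{ij}\theta_1^i\theta_2^j=\Pi(\theta_1,\theta_2)=1+\frac{\theta_1\theta_2}{12}+\frac{\theta_1^3\theta_2+4\theta_1^2\theta_2^2+\theta_1\theta_2^3}{720}+\cdots.
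$$
We can now give the closed form of \eqref{LVX}.

\begin{theorem}\label{closed}
For all $r\geq2$ and $g\geq0$,
\begin{multline*}
\dl\tau_{1,0}\tau_{0,0}\dr_g=[\lambda^{-r}]\Bigg(\frac12\sum_{\substack{g'+g''+h=g\\ i+j=2h}}\frac{\pi_{ij}}{r^h}\dl\tau_{0,0}\nabla^{i+1}\dr_{g'}\dl\tau_{0,0}\nabla^{j+1}\dr_{g''}\\
+\sum_{h=1}^g\frac{|B_{2h}|}{(2h)!\,r^{h-1}}\dl\tau_{0,0}^2\nabla^{2h}\dr_{g-h}\Bigg).
\end{multline*}
The terms with $h=0$ give the first sum in \eqref{LVX}, and the others give $W_r(z)$.
\end{theorem}

\begin{proof}
Since $\Omega_{2r}=0$, we have $\tu_{r+1}=P_r$. By \eqref{leib} and \eqref{P},
$$
P=\frac12\sum_{i,j}\pi_{ij}(X^{i+1}\partial F)(X^{j+1}\partial F)+\sum_{h\geq1}\beta_hX^{2h}\partial^2F.
$$
Each term contains $X$ at least twice, so only the $\partial_a$ with $a<r$ contribute to $P_r$. We may therefore replace $X$ by $\nabla/\sqrt r$. Then \eqref{dict} gives the formula summed over all genera.

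To separate the genera, consider a product of brackets of genera $g_i$ on the right, with $p$ displayed insertions in total. These insertions have $\sum(m+1)=r+2$. Comparing \eqref{dim} on both sides gives $\sum(2g_i-2)+p=2g$, which yields the stated genera.
\end{proof}

The algorithm of \cite[\S4]{LVX} can now be run for any $r$ without first computing $W_r(z)$. Moreover, every bracket on the right again contains $\tau_{0,0}$.

\begin{example}
When $r=4$, the terms with $h\geq1$ are
$$
W_4(z)=\frac1{96}\dl\tau_{0,0}^3\dr^2+\frac16\dl\tau_{0,0}^3\tau_{0,2}\dr+\frac1{12}\dl\tau_{0,0}^2\tau_{0,1}^2\dr+\frac1{2880}\dl\tau_{0,0}^6\dr.
$$
When $r=5$, the coefficient of $t_{4,2}$ and the string and dilaton equations give
$$
4\langle\tau_{3,2}\rangle_2=\frac16\big(\langle\tau_{0,3}\tau_{1,2}\rangle_1+\langle\tau_{0,1}\tau_{0,2}\tau_{2,2}\rangle_1\big)+\frac1{900}.
$$
This agrees with the values $\frac{11}{3600}$, $\frac1{60}$, $\frac1{20}$ in \cite[Table 1]{LVX}.
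\end{example}

We turn to higher descendants. Put
$$
R=R(\lambda)=1+\frac{\partial u}{\partial\lambda}=1-\sum_{a\geq1}au_a\lambda^{-a-1},\qquad L=-\log R.
$$
Setting $\mu=\lambda$ in \eqref{sfay} gives
\begin{equation}\label{L}
L=2(1-\cos X)F.
\end{equation}

\begin{lemma}\label{anti}
Let $X'=dX/d\lambda$ and $Y'=dY/d\mu$. Then
$$
R(\lambda)\,Y'\sin X\,F+R(\mu)\,X'\sin Y\,F+\sum_{\substack{a,b\geq0\\a+b>0}}(a+b)\,u_{a+b}\,\lambda^{-a-1}\mu^{-b-1}=0.
$$
\end{lemma}

\begin{proof}
Differentiate \eqref{fay} with respect to $\mu$, and then apply $e^{\ii Y}$. The result is
$$
\ii Y'(e^{-\ii X}-1)F+\frac1{\lambda-\mu}=\frac{R(\mu)}{\Delta},\qquad\Delta=\lambda-\mu+\ii\,(e^{\ii(Y-X)}-1)\,\partial F.
$$
The series $F$ and the operators $\partial_a$ are real. Exchanging $\lambda$ with $\mu$ and conjugating coefficients sends $\Delta$ to $-\Delta$. So the real part of $R(\lambda)R(\mu)/\Delta$, namely
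$$
R(\lambda)\Big(Y'\sin X\,F+\frac1{\lambda-\mu}\Big),
$$
is antisymmetric in $\lambda$ and $\mu$. This is the assertion, because the sum in the statement equals $(R(\lambda)-R(\mu))/(\lambda-\mu)$.
\end{proof}

\begin{theorem}\label{desc}
For all $n\geq0$ and $0\leq m\leq r-2$,
\begin{multline*}
\big((n+1)r+m+1\big)\dl\tau_{0,0}\tau_{n+1,m}\dr=\dl\tau_{1,0}\tau_{n,m}\dr+\sum_{j=0}^{r-2}(j+1)\,z_j\dl\tau_{0,r-2-j}\tau_{n,m}\dr\\
+\sum_{h\geq1}\frac{|B_{2h}|}{(2h-1)!\,r^{h-2}}\,[\lambda^{-r-1}]\Big(R\,\nabla^{2h-1}\frac{\partial}{\partial t_{n,m}}\log\frac1R\Big).
\end{multline*}
Here $R$ may be replaced by $1-\frac1r\sum_{j=0}^{r-2}(j+1)z_j\lambda^{-j-2}$. The last sum expands into products of brackets with nonnegative coefficients.
\end{theorem}

\begin{proof}
Let $b=nr+m+1$, and take the coefficient of $\lambda^{-r-1}\mu^{-b-1}$ in Lemma~\ref{anti}. The second term drops out because $\partial_rF=0$. Hence
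$$
(r+b)\,u_{r+b}=b\,[\lambda^{-r-1}]\big(R\,\partial_b\sin X\,F\big).
$$
By \eqref{L} we have $\sin X\,F=XF-\kappa(X)L$, where
$$
\kappa(\theta)=\frac{\theta-\sin\theta}{2(1-\cos\theta)}=\big(\theta\beta(\theta)\big)'=\sum_{h\geq1}2h\beta_h\theta^{2h-1}.
$$
Substituting this and multiplying by $(-1)^{n+1}/b$, we find
\begin{equation}\label{len}
\frac{r+b}b\,\tu_{r+b}=\tO_{r+1,b}+\sum_{a=1}^{r-1}au_a\tO_{r-a,b}+[\lambda^{-r-1}]\big(R\,\kappa(X)\,\tp_bL\big).
\end{equation}
Since $\kappa(X)=O(\lambda^{-1})$ and $L=O(\lambda^{-2})$, only the terms of $X$ and $R$ with $a<r$ contribute. So \eqref{len} is the stated formula in the notation of \S\ref{secreview}.

Finally, for commuting derivations $\delta_1,\dots,\delta_p$ with $p\geq1$, the chain rule gives
\begin{equation}\label{faa}
R\,\delta_1\cdots\delta_pL=\sum_{\rho}(|\rho|-1)!\,R^{1-|\rho|}\prod_{I\in\rho}\Big(\big(\textstyle\prod_{i\in I}\delta_i\big)(1-R)\Big).
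\end{equation}
Here $\rho$ runs over the set partitions of $\{1,\dots,p\}$. Both $1-R$ and $R^{-1}$ have nonnegative coefficients in the $u_a$, which proves the last assertion.
\end{proof}

The case $n=m=0$ is another form of \eqref{LVX}. If we differentiate Theorem~\ref{desc} in $x$ and use \eqref{LVX} to remove $\tau_{1,0}$, we get a positive expansion of $\dl\tau_{0,0}^2\tau_{n+1,m}\dr$ for every $r$. For $r=2$ this is the Lenard recursion. An expansion of this kind was suggested by Witten and found for $r=3$ by Shadrin \cite{Sh}; see \cite[Remark 4.2]{LVX}.

The next result holds for every KP tau function $e^F$, with $\partial_a=(\ii a)^{-1}\partial/\partial T_a$. Existence and parity are known \cite[\S3.2]{NZ}. The new point is the sign.

\begin{proposition}\label{KP}
There is a universal expression for $\Omega_{ab}-u_{a+b-1}$ as a polynomial with nonnegative coefficients in the $u_c^{(j)}$, $c<a+b-1$. Each of its monomials has weight $a+b$ and an even number of derivatives.
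\end{proposition}

\begin{proof}
By \eqref{sfay} and \eqref{leib},
$$
\sum_{a,b}\Omega_{ab}\lambda^{-a}\mu^{-b}=\sum_{p\geq1}\frac1p\,\Pi(X_1,\dots,X_p)\,\Pi(Y_1,\dots,Y_p)\Big(\frac{S(X-Y)}{S(X)S(Y)}\,\bar u\Big)^p.
$$
By Lemma~\ref{sines}, $\Omega_{ab}-u_{a+b-1}$ is thus a nonnegative combination of products of factors $\partial_{a_1}\cdots\partial_{a_l}u_c$. Each product has weight $a+b$, contains an even number of derivations, and differs from $u_{a+b-1}$. Expand it by the Leibniz rule and the identity $\partial_eu_c^{(j)}=\partial^{j+1}\Omega_{ec}$. By weight, every $\Omega_{ec}$ that appears has $e+c<a+b$. The result follows by induction on $a+b$.
\end{proof}

For our $F$, the relations $\Omega_{rb}=0$ eliminate $u_r,u_{r+1},\dots$ one after another. So each $\Omega_{ab}$ lies in $\cA$, has weight $a+b$, and has an even number of derivatives in each monomial. The elimination introduces signs, which we deal with in \S\ref{secGD}.

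\section{The coefficients of $W_r(z)$}\label{secW}

We now express $P$ through the derivatives of $u(\lambda)$ in $x$ and $\lambda$ alone.

Take indeterminates $w_{j,e}$ with $j,e\geq0$, and give $w_{j,e}$ the \emph{order} $e+1$. Let $\cB$ be the completion of $\mathbb Q[w_{j,e}]$ with respect to order. It carries the derivations $\partial w_{j,e}=w_{j+1,e}$ and $\sigma w_{j,e}=w_{j,e+1}$. Write $w=w_{0,0}$. We \emph{specialize} elements of $\cB$ by $w\mapsto u(\lambda)$ and $\sigma\mapsto-\partial/\partial\lambda$. Accordingly, we also write $R=1-\sigma w$ and $L=-\log R$ in $\cB$.

For $U=\sum U_jy^j\in\cB[[y]]$, put
$$
V=S(y\partial)U,\qquad\Lambda=\sum_{j\geq0}\Lambda_jy^j=-S(y\partial)^{-1}\log(1-\sigma V),
$$
and consider the equation
\begin{equation}\label{U}
U=w+\sum_{j\geq1}\Lambda_{j+1}y^j+\beta(y\partial)\,\partial L.
\end{equation}

\begin{lemma}\label{fix}
Equation \eqref{U} has a unique solution. It satisfies $U\geq0$, and
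\begin{equation}\label{lower}
U_1\geq\beta_g\,\sigma^{2g-2}\partial^{2g}L\qquad\text{for all }g\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma$ raises order, the part of $\Lambda$ of a given order depends only on the parts of $U$ of smaller order. This gives existence and uniqueness. By \eqref{leib},
$$
\Lambda=\sum_{p\geq1}\frac1p\,\Pi\big(y\partial_{(1)},\dots,y\partial_{(p)}\big)(\sigma U)^p,
$$
where $\partial_{(i)}$ acts on the $i$-th factor. Induction on the order and Lemma~\ref{sines} now give $U\geq0$ and $\Lambda\geq\sigma U$. From \eqref{U} we then get $U_j\geq\sigma U_{j+1}$ for $j\geq1$, and $U_{2g-1}\geq\beta_g\partial^{2g}L$. Together these imply \eqref{lower}.
\end{proof}

\begin{lemma}\label{cov}
The series $\sP=\frac12w^2+U_1$ specializes to $P$.
\end{lemma}

\begin{proof}
We have $U_0=w$, hence $\Lambda_0=L$ and $\Lambda_1=R^{-1}\sigma U_1$. Put $\varphi=w-\Lambda_1$. Then
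\begin{equation}\label{sP}
\sigma\sP=w-R\varphi.
\end{equation}
Let $\Gamma=yV+\log(1-\sigma V)=S(y\partial)(yU-\Lambda)$. By \eqref{U} and \eqref{cos},
\begin{equation}\label{Gam}
\Gamma=yS(y\partial)\varphi-\cos(y\partial/2)L.
\end{equation}
By its definition, $\Gamma$ also satisfies
\begin{equation}\label{exact}
y\,e^{\Gamma}=(y-\sigma)\,e^{yV}.
\end{equation}
After specialization, \eqref{exact} says that $ye^{y\lambda+\Gamma}=\frac{\partial}{\partial\lambda}e^{y(\lambda+V)}$. Therefore
\begin{equation}\label{reseq}
\res_\lambda\,e^{y\lambda}\exp\big(yS(y\partial)\varphi-\cos(y\partial/2)L\big)=0.
\end{equation}
Given $L$, this equation has at most one solution $\varphi=O(\lambda^{-1})$. Indeed, changing $\varphi$ by $\eta\lambda^{-a}+O(\lambda^{-a-1})$ changes the left side by $\eta y^a/(a-1)!+O(y^{a+1})$.

By \eqref{L}, we have $(e^{\mp\ii X}-1)F=-L/2\mp\ii\sin X\,F$. So \eqref{bil} says that $\sin X\,\partial F$ solves \eqref{reseq}. Hence $\varphi$ specializes to $\sin X\,\partial F$. The coefficient of $\lambda^{-a-1}\mu^{-2}$ in Lemma~\ref{anti} now gives
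$$
[\lambda^{-a-1}](R\varphi)+a\,\Omega_{2a}=(a+1)u_{a+1}.
$$
That is, $-\partial P/\partial\lambda=u-R\varphi$. Comparison with \eqref{sP} completes the proof.
\end{proof}

\begin{theorem}\label{strict}
All coefficients of $W_r(z)$ are nonnegative. The coefficient of $z_{m_1}^{(j_1)}\cdots z_{m_p}^{(j_p)}$ is positive if and only if $\sum(m_i+j_i+2)=r+2$ and $\sum j_i$ is even and positive.
\end{theorem}

\begin{proof}
By Lemma~\ref{cov}, $W_r(z)=r^2[\lambda^{-r}]U_1$, which is nonnegative by Lemma~\ref{fix}. The two conditions are necessary by Proposition~\ref{KP} and \eqref{LVX}.

For the converse, note that the coefficient of $\lambda^{-d}$ in
$$
L=\sum_{p\geq1}\frac1p\Big(\sum_aau_a\lambda^{-a-1}\Big)^p
$$
contains every monomial of weight $d>0$ in the $u_a$. Hence $[\lambda^{-a}]\,\sigma^{2g-2}\partial^{2g}L$ contains every monomial of weight $a+2$ with $2g$ derivatives. Take $a=r$ and apply \eqref{lower}.
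\end{proof}

Next we give the coefficients in closed form. Let $K=\{1,\dots,p\}$ and take variables $k_i,s_i$ for $i\in K$. For $I\subset K$, write $k_I=\sum_{i\in I}k_i$ and $s_I=\sum_{i\in I}s_i$.

A \emph{tree on $K$} is a rooted tree whose vertices are nonempty subsets of $K$, with root $K$, such that the children of each inner vertex $I$ partition $I$ into at least two blocks. The leaves need not be singletons, and the root may be a leaf. Put $y_K=y$, and put $y_I=s_{I'}$ if $I'$ is the parent of $I$. Define $\Gamma_\emptyset=0$ and
$$
\Gamma_K(y)=\sum_{\text{trees on }K}\ \prod_{I\text{ leaf}}\frac{(|I|-1)!\,\big(\prod_{i\in I}s_i\big)\sin\frac{k_I(y_I-s_I)}2}{\sin\frac{k_Is_I}2}\ \prod_{I\text{ inner}}\frac{-\sin\frac{k_Iy_I}2}{\sin\frac{k_Is_I}2}.
$$
The same definition applies to subsets of $K$.

\begin{theorem}\label{trees}
The expression
$$
\sP_p=\frac1{s_K}\Big(\delta_{p,1}-\Gamma_K'(0)+\sum_{i\in K}s_i\,\Gamma'_{K\setminus\{i\}}(0)\Big)
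$$
is a power series in the $k_i$ and $s_i$ with nonnegative coefficients. For every $r\geq2$,
$$
W_r(z)=\sum_{p\geq1}\frac1{p!}\sum_{\mathbf m,\mathbf j,\mathbf e}r^{2-p-\frac12\sum j_i}\,\big([k^{\mathbf j}s^{\mathbf e}]\sP_p\big)\prod_{i=1}^p(m_i+1)_{e_i}\,z_{m_i}^{(j_i)},
$$
where $\mathbf m,\mathbf j,\mathbf e\in\mathbb Z_{\geq0}^p$ satisfy $\mathbf j\neq0$, $m_i\leq r-2$ and $\sum(m_i+e_i+1)=r$.
\end{theorem}

\begin{proof}
Substitute $w_{j,e}\mapsto\sum_i\epsilon_ik_i^js_i^e$, where $\epsilon_i^2=0$. Let $f[I]$ be the coefficient of $\prod_{i\in I}\epsilon_i$ in the image of $f$. On this coefficient $\partial$ and $\sigma$ act as $k_I$ and $s_I$.

By \eqref{Gam}, $\Gamma[K]$ is a linear combination of $\cos(k_Ky/2)$ and $\sin(k_Ky/2)$. Its value at $y=0$ is $-L[K]=-(p-1)!\prod s_i$. By \eqref{exact}, $e^\Gamma[K]$ vanishes at $y=s_K$. This gives the value of $\Gamma[K]$ at $y=s_K$ in terms of smaller sets. Interpolating between the two values, we get
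$$
\Gamma[K](y)=L[K]\,\frac{\sin\frac{k_K(y-s_K)}2}{\sin\frac{k_Ks_K}2}-\frac{\sin\frac{k_Ky}2}{\sin\frac{k_Ks_K}2}\sum_{|\rho|\geq2}\prod_{I\in\rho}\Gamma[I](s_K),
$$
where $\rho$ runs over set partitions of $K$. Iterating this formula gives $\Gamma[K]=\Gamma_K$.

Since $\varphi[K]=\Gamma_K'(0)$, equation \eqref{sP} shows that $\sP[K]=\sP_p$. Thus $\sP_p\geq0$ by Lemma~\ref{fix}, and
$$
\sP=\sum_p\frac1{p!}\sum_{\mathbf j,\mathbf e}\big([k^{\mathbf j}s^{\mathbf e}]\sP_p\big)\prod_iw_{j_i,e_i}.
$$
Now specialize, using $\sigma^e\lambda^{-a}=(a)_e\lambda^{-a-e}$ and \eqref{dict}.
\end{proof}

\begin{example}
We have $\sP_1=k_1\beta(k_1s_1)$, which recovers \cite[Proposition 3.10]{LVX}. With $k=k_1+k_2$ and $s=s_1+s_2$, the quadratic terms of all $W_r(z)$ are given by
$$
\sP_2=\frac{s_1S(k_1s)S(ks_1)+s_2S(k_2s)S(ks_2)}{s\,S(ks)\,S(k_1s_1)\,S(k_2s_2)}.
$$
Solving \eqref{U} up to four $x$-derivatives instead, we find
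$$
U_1=\frac{\partial^2L}{12}+\frac{(\partial L)^2}{24}+\frac{\sigma\big(R^3(R^{-1}\partial)^4\sigma L\big)}{720R}+\frac{\big(R\,(R^{-1}\partial)^2\sigma L\big)^2}{288}+\cdots.
$$
For $r=6$ this produces, for instance, the terms $\frac1{720}z_0z_0^{(4)}+\frac5{864}z_0^{(1)}z_0^{(3)}+\frac{11}{2592}(z_0^{(2)})^2$ listed in \cite[\S3]{LVX}.
\end{example}

We will also need to know how $P_a$ varies with $a$. For $a\leq r$, the polynomial $P_a$ involves only $u_1,\dots,u_{a-1}$ and their derivatives. Define differential operators
$$
C_{a,i}=\sum_{j\geq0}\frac{\partial P_a}{\partial u_{a-i}^{(j)}}\,\partial^j\quad(1\leq i<a),\qquad C_{a,i}=0\quad(i\geq a).
$$
For a monomial $M\in\cA$, call $M\partial^j$ \emph{dispersive} if $j$ plus the number of derivatives in $M$ is even and positive.

\begin{lemma}\label{mono}
Let $1\leq b<a\leq r$ and $1\leq i<a$. Then $C_{a,i}\geq C_{b,i}\geq0$, and every dispersive monomial of weight $i+1$ occurs in $C_{a,i}-C_{b,i}$.
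\end{lemma}

\begin{proof}
By Lemma~\ref{cov} and the chain rule,
$$
C_{a,i}=\sum_{j,e}(a-i)_e\Big([\lambda^{e-i}]\frac{\partial\sP}{\partial w_{j,e}}\Big)\partial^j.
$$
The expression in parentheses is nonnegative and does not depend on $a$. For $a>i$, the factor $(a-i)_e$ is positive and nondecreasing in $a$, and it is strictly increasing if $e\geq1$. The right side of \eqref{lower} involves only the $w_{j,e}$ with $e\geq1$. As in the proof of Theorem~\ref{strict}, it already produces every dispersive monomial.
\end{proof}

\section{Positivity of the Gel'fand--Dikii hierarchy}\label{secGD}

Theorem~\ref{strict} says that $\tO_{1,r+1}\geq0$. We now treat all the $\tO_{ab}$, beginning with the primary flows $E_{ab}=\partial_au_b=\partial\Omega_{ab}$. The first argument adapts the method of Askey \cite{As} and Szwarc \cite{Sz} for linearization coefficients of orthogonal polynomials.

\begin{proposition}\label{prim}
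We have $E_{ab}\geq0$ for $1\leq a,b\leq r$. For $1\leq b<a<r$,
\begin{equation}\label{wave}
E_{a,b+1}-E_{a+1,b}\geq\sum_{i=1}^{a-1}(C_{a,i}-C_{b,i})E_{a-i,b}\geq0.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the sum of the two indices of $E$. The identity $\partial_a\Omega_{2b}=\partial_b\Omega_{2a}$ gives
\begin{align*}
E_{a,b+1}-E_{a+1,b}&=\partial_bP_a-\partial_aP_b\\
&=\sum_{i=1}^{a-1}(C_{a,i}-C_{b,i})E_{a-i,b}+\sum_{i=1}^{b-1}C_{b,i}\big(E_{a-i,b}-E_{a,b-i}\big).
\end{align*}
By induction, for each smaller sum of indices $E$ is nonnegative, and nonincreasing in its larger index. Since $\max(a-i,b)\leq a$, the last sum is nonnegative. Lemma~\ref{mono} now gives \eqref{wave}.

By moving the two indices apart, we bound any $E$ with the current sum of indices from below by some $E_{r,c}=0$ or by some $E_{c,1}=u_c^{(1)}$ with $c<r$. This completes the induction.
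\end{proof}

For descendants we have to invert $\partial$, and for this we pass to symbols. Let $f\in\cA$ be homogeneous of positive weight, and let $\mathbf c=(c_i)_{i\in K}$ be a list in $\{1,\dots,r-1\}$. The \emph{symbol} $\hat f_{\mathbf c}(k)$ is the coefficient of $\prod_{i\in K}\epsilon_i$ after the substitution
$$
u_c^{(j)}\mapsto\sum_{i:\,c_i=c}\epsilon_ik_i^j,\qquad\epsilon_i^2=0.
$$
It is a homogeneous polynomial in the $k_i$. We have $f\geq0$ if and only if all symbols of $f$ have nonnegative coefficients. Writing $\hat f_I$ for the symbol of the sublist indexed by $I$, we have
\begin{gather}
\widehat{\partial f}_K=k_K\hat f_K,\qquad\widehat{(fh)}_K=\sum_{\emptyset\neq I\subsetneq K}\hat f_I\,\hat h_{K\setminus I},\label{rule1}\\
\widehat{\tp_af}_K=\sum_{\emptyset\neq I\subset K}\ \sum_{c=1}^{r-1}\hat f_{(c,\,\mathbf c|_{K\setminus I})}\big(k_I,(k_i)_{i\notin I}\big)\ \widehat{(\tp_au_c)}_I.\label{rule2}
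\end{gather}

Let $e_i$ be the $i$-th coordinate vector. Let $\cE$ be the set of those $f$ all of whose symbols $\hat f$ satisfy two conditions on the orthant $\mathbb R_{\geq0}^K$:
\begin{enumerate}
\item[(a)] $\hat f$ takes nonnegative values;
\item[(b)] if $\hat f(e_i)>0$, then $\hat f(k)>0$ whenever $k_i>0$.
\end{enumerate}

\begin{lemma}\label{cone}
The set $\cE$ contains every $f\geq0$. It is closed under products and under nonnegative combinations in a fixed weight. We have $f\in\cE$ if and only if $\partial f\in\cE$. If $\tp_au_c\in\cE$ for all $c<r$, then $\tp_a$ preserves $\cE$.
\end{lemma}

\begin{proof}
The assertions on nonnegative polynomials, sums and $\partial$ are immediate. Condition (a) is clearly preserved by \eqref{rule1} and \eqref{rule2}.

For (b), suppose that one of the sums in \eqref{rule1} or \eqref{rule2} is positive at $e_i$, and choose a term that is positive there. A factor of this term that does not involve $k_i$ is positive at the origin, so it is constant by homogeneity. Any other factor is positive at the coordinate vector of its argument $k_i$ or $k_I$ with $i\in I$. By (b), it stays positive when $k_i>0$.
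\end{proof}

\begin{proposition}\label{orth}
We have $\tO_{ab}\in\cE$ for all $a,b\geq1$. Moreover, $\frac{r+b}b\tu_{r+b}-\tO_{r+1,b}\in\cE$.
\end{proposition}

\begin{proof}
We may ignore indices divisible by $r$. By Proposition~\ref{prim}, the $\partial_c$ with $c<r$ preserve $\cE$. Also $\tu_a\in\cE$ for $a\leq r+1$, by Theorem~\ref{strict}.

Suppose that $\tu_b\in\cE$. Then $\tp_bu_c=\partial_c\tu_b\in\cE$ for $c<r$, so $\tp_b$ preserves $\cE$. Since $\partial\tO_{ab}=\tp_b\tu_a$, we get $\tO_{ab}\in\cE$ whenever $\tu_a\in\cE$, and in particular for $a\leq r+1$. Together with \eqref{faa}, this shows that every term on the right of \eqref{len} lies in $\cE$. Hence $\tu_{r+b}\in\cE$. By induction all $\tu_b$ lie in $\cE$, and both assertions follow.
\end{proof}

We now locate the zeros of the symbols. Write
$$
a=nr+a_0,\qquad b=n'r+b_0,\qquad1\leq b_0\leq a_0\leq r-1.
$$
Put $q=n+n'$ if $b_0\geq2$, and $q=n+n'-1$ if $b_0=1$. For a list $\mathbf c$, let
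$$
d=a+b-\sum_{i\in K}(c_i+1),\qquad J=\{i\in K:c_i=r-1\}.
$$
Thus $d$ is the degree of the corresponding symbol of $\tO_{ab}$.

\begin{lemma}\label{vertex}
Suppose that $d$ is even and positive, and that $|J\setminus\{i\}|\leq q$. Then the symbol of $\tO_{ab}$ is positive at $e_i$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the free module over $\mathbb Q[u_1,\dots,u_{r-1},k]$ with basis $\phi_1,\dots,\phi_{r-1}$. Give $k$ the weight $1$ and $\phi_c$ the weight $c-1$. For $f\in\cA$, put
$$
\lin f=\sum_{c,j}\frac{\partial f}{\partial u_c^{(j)}}\bigg|_{u^{(1)}=u^{(2)}=\dots=0}k^j\phi_c.
$$
The coefficient of $k^d\phi_{c_i}\prod_{j\neq i}u_{c_j}$ in $\lin f$ is a positive multiple of $\hat f_{\mathbf c}(e_i)$, where $d$ is the degree of that symbol. In particular, $\lin f\geq0$ for $f\in\cE$.

Let $\Phi_a$ be the endomorphism of $\mathcal M$ with $\Phi_a\phi_c=\lin\tO_{ac}$. The chain rule gives $\lin(\tp_af)=k\,\Phi_a\lin f$. Hence the $\Phi_a$ commute. Since $\Phi_c\phi_1=\phi_c$ for $c<r$, they make $\mathcal M$ a commutative algebra with unit $\phi_1$ and nonnegative structure constants. Putting $\phi_a=\lin\tu_a$ for all $a\geq1$, we have $\lin\tO_{ab}=\phi_a\phi_b$.

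Write $\xi\gtrsim\xi'$ if $\xi\geq\varepsilon\xi'$ for some $\varepsilon>0$. Let $H_v$ be the sum of all monomials $k^{2j}u_{i_1}\cdots u_{i_l}\phi_c$ of weight $v$, with $c\leq r-1$ and $i_1,\dots,i_l\leq r-2$. It suffices to prove
\begin{equation}\label{goal}
\phi_a\phi_b\gtrsim\sum_{l=0}^qu_{r-1}^l\,k^2H_{a+b-4-lr}.
\end{equation}

We first claim that
\begin{equation}\label{path}
H_v\,\phi_e\gtrsim H_{v+e-1}\qquad\text{if }1\leq e\leq r-1\text{ and }v\geq e-1.
\end{equation}
This is trivial for $e=1$, so we may assume $r\geq3$. With $\phi_0=\phi_r=0$, Lemma~\ref{cov} and \eqref{lower} give
$$
\phi_2\phi_c=\lin(u_{c+1}+P_c)\gtrsim\phi_{c+1}+k^2\phi_{c-1}+\sum_{i<c}u_i\phi_{c-i}\qquad(c<r).
$$
The variable $u_{r-1}$ does not occur in $\phi_2\phi_c$, so $H_v\gtrsim\phi_2^v$. Think of multiplication by $\phi_2$ as a step of a path on $\{1,\dots,r-1\}$. The step either rises by $1$, or falls by $i$ and collects a factor $u_i$. We treat $k^2$ as a second copy of $u_1$.

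Take a monomial $u_{i_1}\cdots u_{i_l}\phi_c$ of $H_{v+e-1}$. Starting at $e$, perform the falls $i_1,\dots,i_l$ in turn, rising before each one only as far as necessary. We end at height $\max(1,e-\sum i_j)$. Comparing weights gives $c-(e-\sum i_j)=v-l$. This is nonnegative, since $2l\leq v+e-1\leq2v$. So we can finish by rising to $c$. By weight the path has $v$ steps, and \eqref{path} follows.

Next we show that
\begin{equation}\label{full}
\phi_{r+1}^p\,\phi_{a_0}\phi_{b_0}\gtrsim k^2H_{pr+a_0+b_0-4}\qquad\text{if }p\geq1\text{ or }b_0\geq2.
\end{equation}
Let $p=0$ and $b_0\geq2$. Apply $\lin$ to \eqref{wave} for the pair $(a_0,b_0-1)$. Lemma~\ref{mono} gives $\phi_{a_0}\phi_{b_0}\gtrsim k^2H_{a_0-2}\,\phi_{b_0-1}$, and \eqref{path} applies. For $p\geq1$, Theorem~\ref{strict} gives
$$
\phi_{r+1}\gtrsim k^2H_{r-2}+\sum_{i=1}^{r-1}u_i\phi_{r-i}.
$$
The case $p=1$ follows by using \eqref{path} twice. For $v\geq r-2$, the same bound, \eqref{path} and $H_{r-2}\geq\phi_{r-1}$ give
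$$
\phi_{r+1}H_v\gtrsim k^2H_{v+r-2}+\sum_{i=1}^{r-2}u_iH_{v+r-i-1}\gtrsim H_{v+r}.
$$
This proves \eqref{full} by induction on $p$.

Finally, $\phi_{r+e}\gtrsim\phi_{r+1}\phi_e$ for all $e$ by Proposition~\ref{orth}, and $\phi_{r+1}\gtrsim u_{r-1}\phi_1$. Hence $\phi_a\phi_b\gtrsim u_{r-1}^l\phi_{r+1}^{n+n'-l}\phi_{a_0}\phi_{b_0}$ for $0\leq l\leq q$, and \eqref{goal} follows from \eqref{full}.
\end{proof}

\begin{theorem}\label{whole}
Let $r\geq2$, $n,n'\geq0$ and $0\leq m,m'\leq r-2$. For all sufficiently large $N$,
$$
\dl\tau_{0,0}^N\,\tau_{n,m}\,\tau_{n',m'}\dr
$$
is a polynomial in the $z_i^{(j)}$ with nonnegative coefficients. If $n=0$, and either $n'=0$ or $(n',m')=(1,0)$, then $N=1$ suffices.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition~\ref{prim} and from $\partial\tO_{c,r+1}=\partial_cP_r\geq0$ for $c<r$.

For the first assertion, let $f=\tO_{ab}$ with the notation above. If $q=-1$, then $f=u_{a_0}$, so assume $q\geq0$. Only finitely many symbols $\hat f$ are nonzero. We must show, for each of them, that $k_K^N\hat f$ has nonnegative coefficients for large $N$. The degree $d$ is even. If $d=0$, then $\hat f$ is a nonnegative constant by Proposition~\ref{orth}. Let $d\geq2$. Then $r|J|+2\leq a+b$, which forces $|J|\leq q+1$.

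Suppose that $|J|\leq q$ or $J=K$. By Lemma~\ref{vertex} and condition (b), $\hat f$ is positive on the orthant away from the origin. P\'olya's theorem, recalled in Appendix~\ref{app}, then applies.

Suppose now that $|J|=q+1$ and $J\neq K$. For the same reason, $\hat f(k)>0$ whenever $k_J>0$. By Lemma~\ref{polya}, it remains to prove that on the face $k_J=0$, $k\neq0$, we have
\begin{equation}\label{face}
\hat f=0\quad\text{and}\quad\partial\hat f/\partial k_j>0\qquad(j\in J).
\end{equation}
Fix $j\in J$. Setting $k_i=0$ for the other $i\in J$ turns $\hat f$ into a symbol of $(\partial/\partial u_{r-1})^qf$. By iv) of \S\ref{secreview}, this polynomial is a positive multiple of $\Omega_{a_0b_0}$ if $b_0\geq2$. If $b_0=1$, it is a nontrivial nonnegative combination of $\tO_{a_0,r+1}$ and $\tu_{r+a_0}$. So it suffices to prove \eqref{face} for each of these three polynomials $h$, with $J=\{j\}$.

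By iv) again, $\partial h/\partial u_{r-1}$ contains no derivatives. Since $d>0$, the symbol $\hat h$ vanishes at $k_j=0$. The second assertion of Proposition~\ref{orth} then reduces the case $h=\tu_{r+a_0}$ to the case $h=\tO_{a_0,r+1}$. For the two remaining cases, note that $E_{r-c,c}\geq u_{r-1}^{(1)}$ for $1\leq c<r$, by \eqref{wave}. Hence
\begin{align*}
\partial\tO_{a_0,r+1}&=\partial_{a_0}P_r\geq C_{r,a_0}\,u_{r-1}^{(1)},\\
\partial\Omega_{a_0b_0}&\geq(C_{a_0,i}-C_{b_0-1,i})\,u_{r-1}^{(1)},\qquad i=a_0+b_0-r-1.
\end{align*}
Here $1\leq i<a_0$, because $a_0+b_0\geq r+d$ and $b_0<r$. By Lemma~\ref{mono}, in both cases $\partial h$ contains $u_{r-1}^{(1)}M$ for every monomial $M$ of the appropriate weight with $d$ derivatives. Since $\partial h\geq0$, we obtain
$$
k_K\hat h\geq\varepsilon\,k_j\,k_{K\setminus\{j\}}^d
$$
for some $\varepsilon>0$. This proves \eqref{face}.
\end{proof}

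We believe that the punctures are unnecessary.

\begin{conjecture}\label{conj}
Theorem~\ref{whole} holds with $N=0$.
\end{conjecture}

By Theorem~\ref{strict}, this is true for $\dl\tau_{1,0}\tau_{0,0}\dr$. By Proposition~\ref{KP}, it is true for $\dl\tau_{0,m}\tau_{0,m'}\dr$ with $m+m'\leq r-1$. For an arbitrary two-point function, Proposition~\ref{orth} shows that all symbols take nonnegative values on the orthant. In particular, the conjecture holds for every monomial in which at most one factor is differentiated. The obstacle in general is that division by $k_K$ need not preserve nonnegativity of coefficients.

\appendix

\section{A variant of P\'olya's theorem}\label{app}

Let $\Sigma=\{k\in\mathbb R_{\geq0}^K:k_K=1\}$. P\'olya's theorem \cite{Po} states that if a real homogeneous polynomial $h$ is positive on $\Sigma$, then $k_K^Nh$ has nonnegative coefficients for all large $N$. We need to allow zeros along a face. General results of this type are in \cite{CPR}, but our case has a short proof.

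\begin{lemma}\label{polya}
Let $\emptyset\neq J\subsetneq K$ and $\Sigma_0=\Sigma\cap\{k_J=0\}$. Let $h$ be a homogeneous polynomial that is positive on $\Sigma\setminus\Sigma_0$. Suppose that on $\Sigma_0$ we have $h=0$ and $\partial h/\partial k_j>0$ for all $j\in J$. Then $k_K^Nh$ has nonnegative coefficients for all large $N$.
\end{lemma}

\begin{proof}
Write $h=\sum_{j\in J}k_jh_j$ with $h_j$ homogeneous. On $\Sigma_0$ we have $h_j=\partial h/\partial k_j>0$. Choose $0<\eta<1$ such that all $h_j$ are positive on $\Sigma\cap\{k_J\leq\eta\}$. For $M\geq1$, put
$$
g_j=k_{K\setminus J}^M\,h_j+h\sum_{i=0}^{M-1}k_K^{M-1-i}k_{K\setminus J}^i.
$$
Then $\sum_{j\in J}k_jg_j=k_K^Mh$. Each $g_j$ is positive on $\Sigma\cap\{k_J\leq\eta\}$. On $\Sigma\cap\{k_J\geq\eta\}$ its value is at least $h-(1-\eta)^M|h_j|$, which is positive for large $M$. Now apply P\'olya's theorem to each $g_j$.
\end{proof}

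\end{document}
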